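\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\title{\textbf{Isotropic propagation in a plane with periodic diffusion, drift and growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fisher-KPP equation in the plane with periodic coefficients, and ask when the invaded region is asymptotically a disc, as it is in a homogeneous medium. We prove that a nonconstant growth rate, a nonconstant incompressible flow, or a nonconstant scalar diffusivity acting alone always prevents this. In these cases the Freidlin--G\"artner shape does not even contain an arc of an ellipse. We then determine all the periodic media whose shape is an ellipse centered at the origin. Up to a change of variables they form one explicit family, in which diffusion and growth compensate each other. The proof follows the tangency that defines the speed of propagation into the complex domain, all the way to infinity.
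\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{11}
u_t=\dv(A(x)\nabla u)+b(x)\cdot\nabla u+f(x,u)\qquad\text{for } x\in\R^2,\ t>0,
\end{equation}
whose large time behavior was first described in \cite{GF}, models a species that diffuses, is transported and reproduces in a periodic habitat. The coefficients are smooth and periodic in $x$ with respect to a lattice $\Gamma$, and the matrix $A$ is symmetric and positive definite. The reaction is of Fisher-KPP type: setting $r:=\p_uf(\cdot,0)$, we have $f(x,0)=0$, $f(x,u)\le r(x)u$ for $u\geq0$, and $f(x,u)\le0$ for large $u$. Equations of this kind are used for biological invasions in fragmented landscapes \cite{KKTS} and for flames in periodic flows \cite{X}.

The propagation is governed by the linearized operator
\[
L:=\dv(A\nabla\,\cdot\,)+b\cdot\nabla+r .
\]
For $p\in\R^2$ there is a unique number $k(p)$ such that $u_t=Lu$ has a solution $e^{k(p)t-p\cdot x}\varphi(x)$ with $\varphi$ positive and periodic. \emph{We assume throughout that $k(0)>0$}, which means that the null state is unstable, and we set, for $|e|=1$,
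\begin{equation}\label{12}
c^*(e):=\min_{s>0}\frac{k(se)}{s},\qquad
W:=\{x\in\R^2:\ x\cdot e\le c^*(e)\text{ for all }|e|=1\}.
\end{equation}
The number $c^*(e)$ is the speed of planar fronts in the direction $e$, and $W$ is the Freidlin--G\"artner shape. When $k>0$ in $\R^2$, a solution of \eqref{11} with a nonnegative, nonzero, compactly supported initial datum invades the set $tW$. Precisely, $u(tx,t)\to0$ as $t\to+\infty$ if $x\notin W$, while $\liminf u(tx,t)>0$ if $x$ is interior to $W$ (see \cite{GF,We,BHN}). The speed along the ray of direction $e$ is then $R(e):=\max\{R: Re\in W\}\le c^*(e)$.

In a homogeneous medium $W$ is an ellipse, and it is a disc if $A=\Id$. In this work we study the converse: \emph{can a heterogeneous periodic medium have the same shape as a homogeneous one?}

Particular media with $W$ different from a disc are known. Striped habitats are studied in \cite{KKTS}, and periodic domains where $R$ and $c^*$ differ are constructed in \cite{Du}. General results exist for first order models. It follows from \cite{Ba} that a Riemannian two-torus is flat if the unit ball of its stable norm is smooth, and roundness and related inverse problems for Hamilton--Jacobi equations are investigated in \cite{JTY,LTY}. The corners and flat pieces that are exploited in that setting do not occur for \eqref{11}, where $c^*$ is analytic. Moreover, a heterogeneity can indeed be invisible. A field with diffusivity $d$, bounded by a road with diffusivity $D\leq2d$, is invaded at the same speed in all directions \cite{BRR1,BRR2,HL}. For general periodic media we know of no earlier answer, even when only $r$ or only $b$ is nonconstant. Our first result covers these two cases.

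\begin{theorem}\label{th1}
Assume that $A=\Id$, $\dv b=0$, and that $b$ and $r$ are not both constant. Then $\p W$ meets every ellipse in at most finitely many points. In particular $c^*$ is not constant and, if $k>0$, we have $R(e)<c^*(e)$ for all but finitely many directions $e$.
\end{theorem}

No smallness or symmetry of the coefficients is required. Thus no nonconstant periodic stirring, and no uneven periodic distribution of resources, lets a species spread equally fast in all directions. When the diffusion is heterogeneous too there are exceptions, and to describe them we need the following notion.

\begin{definition}\label{def}
Two periodic operators $L$ and $\tilde L$ are \emph{equivalent} if there are a smooth periodic function $\psi$ and a diffeomorphism $Y$ of $\R^2$, with $Y(x)-Gx$ periodic for some invertible matrix $G$, such that
\[
L\big(e^{\psi}\,(u\circ Y)\big)=e^{\psi}\,(\tilde Lu)\circ Y\qquad\text{for every smooth }u.
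\]
The coefficients of $\tilde L$ are then periodic with respect to $G\Gamma$.
\end{definition}

We write $\av{\cdot}$ for the mean over a cell, and $a_H:=\av{1/a}^{-1}$ for the harmonic mean of a positive function $a$. Our main result is the following classification.

\begin{theorem}\label{th2}
\begin{itemize}
\item[(i)] The shape $W$ is an ellipse centered at the origin if and only if $L$ is equivalent to
\begin{equation}\label{13}
a\,\Delta+s^2(2a_H-a)
\end{equation}
for some smooth positive periodic function $a$ and some constant $s>0$.
\item[(ii)] If $A=a(x)\Id$ and $b=0$, then $W$ is an ellipse if and only if
\begin{equation}\label{14}
r=s^2(2a_H-a)+\sqrt a\,\Delta\sqrt a
\end{equation}
for some constant $s>0$. In this case $W$ is the disc of radius $2sa_H$.
\item[(iii)] If $A=a(x)\Id$, $b=0$, and exactly one of $a$ and $r$ is constant, then the conclusions of Theorem \ref{th1} hold.
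\end{itemize}
\end{theorem}

The proof shares the use of a tangency and of complex exponents with the method of Tellini \cite{Te}, which develops that of \cite{BRR1}. There the speed of propagation is the value at which two curves of admissible exponents become tangent, and complex exponents near the tangency provide the lower bound. In our problem, $W$ is an ellipse exactly when the graph of $k$ rests on a quadratic cone along a closed curve. We also pass to complex exponents, but globally. The tangency persists along a complex curve, which must be unbounded. At infinity the eigenvalue problem degenerates into a Cauchy--Riemann equation, and this gives an explicit formula for the size of the ellipse. The formula turns out to be the equality case of an inequality for real exponents.

The reduction to a Cauchy--Riemann equation at infinity comes from the theory of complex Bloch varieties and Fermi curves \cite{Kr,KT,FKT}; we prove here what we need of it. The rigidity result closest to ours in that theory is in \cite{KT}, where the potential of a two-dimensional periodic Schr\"odinger operator is shown to be constant if its Bloch variety contains the graph of an entire function. The shape $W$ carries much less information than $k$. It only records which cone is tangent to the graph of $k$, and not even where the contact takes place.

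The plan of the paper is as follows. Section \ref{s2} collects some classical tools. Section \ref{s3} deals with real exponents and shows that \eqref{13} has a circular shape. In Section \ref{s4} we continue the tangency to complex exponents, and in Section \ref{s5} we study the limit of large exponents. These results are combined in Section \ref{s6} to compute the size of an elliptical shape. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s7}, where we also indicate what remains open.

\section{Preliminary results}\label{s2}

We begin with the standard properties of $k$, which follow from the Krein--Rutman theorem and analytic perturbation theory (see \cite{Pi,Ku}).

\begin{proposition}\label{pr21}
For $p\in\R^2$, $k(p)$ is an algebraically simple eigenvalue of $e^{p\cdot x}Le^{-p\cdot x}$ acting on periodic functions. It is the only eigenvalue with a positive eigenfunction, and the same holds for the transposed operator. The number $k(p)$ and the positive eigenfunction $e^{\psi_p}$, normalized by $\av{\psi_p}=0$, are real analytic in $p$.
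\end{proposition}

Next we reduce $L$ to a normal form. We write $(\nabla+B)^2$ for $\sum_j(\p_j+B_j)^2$.

\begin{proposition}\label{pr22}
If $L$ and $\tilde L$ are equivalent, their shapes satisfy $\tilde W=GW$. Every $L$ is equivalent to an operator
\begin{equation}\label{21}
\frac1\rho\left[(\nabla+B)^2+V\right],
\end{equation}
where $\rho>0$, $B$ and $V$ are real, smooth and periodic. If $A=a\Id$, then $L$ itself has this form, with $\rho=1/a$.
\end{proposition}

\begin{proof}
The function $e^{\psi}e^{-p\cdot Y(x)}$ is the product of $e^{-G^Tp\cdot x}$ and a positive periodic function. Hence $\tilde k(p)=k(G^Tp)$. Since $W=\{x:x\cdot p\le k(p)\ \forall p\}$, we get $\tilde W=GW$.

By the uniformization theorem \cite{Jo}, the metric $A^{-1}$ on the torus $\R^2/\Gamma$ is conformal to a flat one. So there is a map $Y$ as in Definition \ref{def} such that $DY\,A\,DY^T$ is a scalar matrix. In the variable $y=Y(x)$ the operator reads $\tilde a\Delta+\tilde b\cdot\nabla+\tilde r$. This is \eqref{21} with $\rho=1/\tilde a$, $B=\rho\tilde b/2$ and $V=\rho\tilde r-|B|^2-\dv B$.
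\end{proof}

From now until the end of Section \ref{s6}, $L$ has the form \eqref{21}, and $\Gamma$ denotes its lattice of periods. We set $\rho_0:=\av\rho$, $B_0:=\av B$ and $V_0:=\av V$. Function spaces are those of the torus $\R^2/\Gamma$, with normalized measure.

We will use the following facts on complex analytic sets (see \cite{Ch}).

\begin{proposition}\label{pr23}
An uncountable closed analytic subset of $\C^3$ has an irreducible component $T$ of positive dimension. Such a component is closed, path connected and unbounded. If the real part of a polynomial attains its maximum over $T$, the polynomial is constant on $T$.
\end{proposition}

Finally, we identify the dual lattice $\Gamma^*=\{\xi:\xi\cdot\gamma\in2\pi\mathbb Z\ \forall\gamma\in\Gamma\}$ with a subset of $\C$, and we set
\[
e_\xi(x):=e^{i(\xi_1x_1+\xi_2x_2)},\qquad \p:=\p_1-i\p_2,\qquad \pb:=\p_1+i\p_2 .
\]
Thus $\p\pb=\Delta$, $\p e_\xi=i\bar\xi e_\xi$ and $\pb e_\xi=i\xi e_\xi$.

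\begin{proposition}\label{pr24}
Let $\gamma$ be smooth, periodic and complex valued. The equation $(\pb+\gamma)g=0$ has a nonzero solution in $L^2$ if and only if $\av\gamma\in i\Gamma^*$. In that case the solutions are the multiples of a smooth, nowhere vanishing function $g$, and $\av{\p g/g}=\overline{\av\gamma}$.
\end{proposition}

\begin{proof}
Using Fourier series, we find a smooth periodic $\chi$ with $\pb\chi=\gamma-\av\gamma$. The equation becomes $(\pb+\av\gamma)(e^\chi g)=0$. It has a nonzero solution exactly when $i\xi=-\av\gamma$ for some $\xi\in\Gamma^*$, and then $g$ is a multiple of $e^{-\chi}e_\xi$. This gives $\av{\p g/g}=i\bar\xi=\overline{\av\gamma}$.
\end{proof}

\section{Tangency for real exponents}\label{s3}

In terms of $\psi=\psi_p$, the eigenvalue problem reads
\begin{equation}\label{31}
k(p)\rho=\dv(\nabla\psi+B)+|\nabla\psi+B-p|^2+V .
\end{equation}
Taking the mean, a classical device in this context (compare \cite{BHR}), we obtain
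\begin{equation}\label{32}
\rho_0k(p)=|p-B_0|^2+V_0+\av{|\nabla\psi_p+B-B_0|^2}.
\end{equation}
In particular $k$ grows at least quadratically. The next result is essentially known, and we include its short proof.

\begin{proposition}\label{pr31}
The minimum in \eqref{12} is attained at a unique point $s(e)>0$, and the functions $s$ and $c^*$ are analytic on the unit circle. The set $W$ is compact and convex, has nonempty interior, and has support function $c^*$. The analytic map $e\mapsto\nabla k(s(e)e)$ sends the unit circle onto $\p W$.
\end{proposition}

\begin{proof}
We differentiate \eqref{31} twice with respect to $p$ in a direction $e$, denoting these derivatives by primes:
\[
k''\rho=\Delta\psi''+2(\nabla\psi+B-p)\cdot\nabla\psi''+2|\nabla\psi'-e|^2 .
\]
If $k''\le0$, the strong maximum principle shows that the periodic function $\psi''$ is constant. Then $\nabla\psi'\equiv e$, which is impossible because $\psi'$ is periodic. So the Hessian of $k$ is positive definite.

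The minimum in \eqref{12} exists because $k(0)>0$ and $k$ is superlinear. It is attained at a zero of $s\mapsto se\cdot\nabla k(se)-k(se)$. This function has positive derivative for $s>0$, which gives the uniqueness and, by the implicit function theorem, the analyticity.

Let $p=s(e)e$ and $x=\nabla k(p)$. Then $x\cdot p=k(p)$ and, by convexity, $x\cdot p'\le k(p')$ for all $p'$. Hence $x\in W$ and $x\cdot e=c^*(e)$, so that $c^*$ is the support function of $W$ and $x\in\p W$. Conversely, every $x\in\p W$ satisfies $x\cdot e=c^*(e)$ for some $e$. The nonnegative function $p'\mapsto k(p')-x\cdot p'$ then vanishes at $s(e)e$, whence $x=\nabla k(s(e)e)$. Finally, $k(p')-\nabla k(0)\cdot p'\geq k(0)>0$ and $k$ is superlinear, so $W$ contains a neighborhood of $\nabla k(0)$.
\end{proof}

We can now exhibit the exceptional media.

\begin{proposition}\label{pr32}
The operator \eqref{13} satisfies $k(0)>0$, and its shape is the disc of radius $2sa_H$ centered at the origin.
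\end{proposition}

\begin{proof}
Here $\rho=1/a$, $\rho_0=1/a_H$, $B=0$ and $V=s^2(2\rho/\rho_0-1)$, so that $V_0=s^2$. By \eqref{32},
\[
\rho_0k(p)\ge|p|^2+s^2\ge2s|p| .
\]
When $|p|=s$, equation \eqref{31} is solved by $\psi=0$ and $k(p)=2s^2/\rho_0$, so both inequalities are equalities. Therefore $c^*\equiv2s/\rho_0$.
\end{proof}

\section{Tangency for complex exponents}\label{s4}

In this section and in the next two we assume that $W$ is an ellipse, with center $v\in\R^2$. Its support function is $v\cdot p+\sqrt{q(p)}$, where $q$ is a positive definite quadratic form. By Proposition \ref{pr31},
\begin{equation}\label{41}
k(p)\ge v\cdot p+\sqrt{q(p)}\quad\text{for all }p\in\R^2,\quad\text{with equality at }p=s(e)e .
\end{equation}

For $P=(p,\lambda)\in\C^2\times\C$ we define
\[
Q(P):=(\lambda-v\cdot p)^2-q(p),\qquad M(P):=(\nabla+B-p)^2+V-\lambda\rho ,
\]
where scalar products are extended bilinearly. The operator $M(P):H^2\to L^2$ is Fredholm of index $0$ and depends polynomially on $P$. Its transpose for the pairing $\av{\varphi\varphi^*}$ is
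\begin{equation}\label{42}
M(P)^T=(\nabla-B+p)^2+V-\lambda\rho .
\end{equation}
When the kernel of $M(P)$ has dimension one, we choose generators $\varphi$ of $\ker M(P)$ and $\varphi^*$ of $\ker M(P)^T$, and we consider the linear form
\[
\ell_P(X):=\av{\varphi^*\,(dM_P(X))\varphi},\qquad X\in\C^3 .
\]
It is defined up to a nonzero factor. The \emph{tangency set} $\T$ consists of the points $P$ such that $Q(P)=0$ and
\[
\text{either }\dim\ker M(P)\ge2,\qquad\text{or }\dim\ker M(P)=1\text{ and }\ell_P\wedge dQ_P=0 .
\]

\begin{proposition}\label{pr41}
The set $\T$ is a closed, uncountable, analytic subset of $\C^3$, and it is invariant under $P\mapsto\bar P$.
\end{proposition}

\begin{proof}
Fix $P_*\in\C^3$. If $M(P_*)$ is invertible, $\T$ does not meet a neighborhood of $P_*$. Otherwise, write $M(P)$ in blocks, using $\ker M(P_*)$ and a complement of it in $H^2$, and the range of $M(P_*)$ and a complement of it in $L^2$. Near $P_*$ the infinite-dimensional diagonal block $M_{22}(P)$ is invertible, and
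\[
M(P)=S_1(P)\begin{pmatrix}E(P)&0\\0&M_{22}(P)\end{pmatrix}S_2(P).
\]
Here $S_1$ and $S_2$ are holomorphic and invertible, and the Schur complement $E$ is a holomorphic square matrix. Thus $E(P)$ and $M(P)$ have kernels of the same dimension.

We have $d(\det E)=\operatorname{tr}(\operatorname{adj}E\,dE)$. If the kernel has dimension at least two, this form vanishes. If it has dimension one, $\operatorname{adj}E$ is a nonzero multiple of the tensor product of the right and left null vectors of $E$, and so $d(\det E)$ is a nonzero multiple of $\ell_P$. Hence, near $P_*$,
\[
\T=\{Q=0,\ \det E=0,\ d(\det E)\wedge dQ=0\},
\]
which shows that $\T$ is closed and analytic. The invariance under conjugation holds because all the coefficients are real.

Now let $p=s(e)e$ and $P=(p,k(p))$. The kernel of $M(P)$ has dimension one by Proposition \ref{pr21}. Differentiating $M(p,k(p))e^{\psi_p}=0$ with respect to $p$ and pairing with $\varphi^*$, we see that $\ell_P$ vanishes on the tangent plane to the graph of $k$. By \eqref{41}, $Q(P)=0$ and this plane is also tangent to the cone $\{Q=0\}$. So $P\in\T$ for every $e$.
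\end{proof}

It is convenient to replace $p\in\C^2$ with the coordinates
\[
z:=p_1-ip_2,\qquad w:=p_1+ip_2 .
\]
Then $p\cdot p=zw$, and the conjugation acts as $(z,w,\lambda)\mapsto(\bar w,\bar z,\bar\lambda)$. We also set
\[
\kappa:=z+\bar w,\qquad\text{so that}\qquad|\kappa|=2|\re p| .
\]
With $\beta:=B_1+iB_2$, $\beta_0:=\av\beta$ and $U:=V-i(\p_1B_2-\p_2B_1)$, a direct computation gives
\begin{equation}\label{43}
\begin{split}
M(P)&=(\p+\bar\beta-z)(\pb+\beta-w)+U-\lambda\rho\\
&=(\pb+\beta-w)(\p+\bar\beta-z)+\bar U-\lambda\rho .
\end{split}
\end{equation}
Notice that $\av U=V_0$.

As we will see in Section \ref{s5}, when $\kappa$ is large each of the two first order factors can produce a kernel. This happens when the corresponding one of the numbers
\[
\omega(P):=w-\beta_0-\rho_0\frac{\lambda}{\kappa},\qquad
\omega'(P):=\bar z-\beta_0-\rho_0\frac{\bar\lambda}{\kappa}
\]
is close to $i\Gamma^*$. The next proposition provides points of $\T$ at which only the first possibility remains.

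\begin{proposition}\label{pr42}
There are constants $C,\varepsilon>0$ and points $P_n\in\T$ such that
\begin{equation}\label{44}
|\kappa_n|\to\infty,\qquad|P_n|\le C|\kappa_n|,\qquad\dist(\omega'(P_n),i\Gamma^*)\ge\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be an irreducible component of $\T$ of positive dimension. Since $Q=0$ on $T$, we have $|\lambda|\le C|p|$ there. Consider on $T$ the function
\[
\re(p\cdot p)=|\re p|^2-|\im p|^2 .
\]
If it tended to $-\infty$ as $|P|\to\infty$ in $T$, it would attain its maximum. By Proposition \ref{pr23} it would then be constant on the unbounded set $T$, a contradiction. So there are $P_n\in T$ with $|p_n|\to\infty$ and $|\im p_n|^2\le|\re p_n|^2+C$. These points satisfy the first two conditions in \eqref{44}.

We now move them slightly. As $T$ is path connected and unbounded, there is a path in $T$, starting at $P_n$, along which $\max\{|z-z_n|,|w-w_n|\}$ does not exceed $1$ and reaches the value $1$. On this path $\kappa=\kappa_n+O(1)$, and $\mu:=\lambda-v\cdot p$ satisfies
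\[
\mu^2-\mu_n^2=q(p)-q(p_n)=O(|\kappa_n|).
\]
Hence $\mu$ lies within $O(|\kappa_n|^{1/2})$ of $\mu_n$ or of $-\mu_n$. By continuity along the path, $\mu-\mu_n=O(|\kappa_n|^{1/2})$. It follows that $\lambda/\kappa$ and $\bar\lambda/\kappa$ vary by $o(1)$. Therefore, uniformly on the path,
\[
\omega(P)-\omega(P_n)=w-w_n+o(1),\qquad\omega'(P)-\omega'(P_n)=\bar z-\bar z_n+o(1).
\]

Fix $\varepsilon\in(0,1/4)$ so small that the closed discs of radius $\varepsilon$ centered at the points of $i\Gamma^*$ are disjoint. If both $\omega$ and $\omega'$ stayed in the union of these discs, each of them would stay in a single disc. Then $z$ and $w$ would vary by at most $2\varepsilon+o(1)<1$, which is false. So, for large $n$, the path contains a point at which $\omega$ or $\omega'$ has distance at least $\varepsilon$ from $i\Gamma^*$. Conjugation preserves $\T$ and $\kappa$, and it exchanges $\omega$ and $\omega'$. Either this point or its conjugate therefore has the required properties.
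\end{proof}

\section{Limit for large exponents}\label{s5}

Let $(P_n)$ satisfy \eqref{44}, and let $\xi_n$ be a point of $\Gamma^*$ nearest to $-iw_n$. After extracting a subsequence, we may assume that
\[
w_n-i\xi_n\to w_\infty,\qquad\lambda_n/\kappa_n\to\tau_\infty .
\]
The following result describes the kernel of $M(P_n)$.

\begin{proposition}\label{pr51}
Let $\varphi_n\in\ker M(P_n)$, with $\|\varphi_n\|_{L^2}=1$. Along a subsequence, $e_{-\xi_n}\varphi_n$ converges in $L^2$ to a nowhere vanishing solution $g$ of
\begin{equation}\label{51}
(\pb+\beta-w_\infty+\tau_\infty\rho)\,g=0,
\end{equation}
and, in $L^2$,
\begin{equation}\label{52}
(\p-z_n)\varphi_n=-\kappa_n\varphi_n+o(|\kappa_n|),\qquad(\pb-w_n)\varphi_n=o(|\kappa_n|).
\end{equation}
\end{proposition}

\begin{proof}
We first show that the Fourier coefficients of $\varphi_n$ concentrate near two points. By \eqref{43},
\begin{equation}\label{53}
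(\p-z_n)(\pb-w_n)\varphi_n=-(\p-z_n)(\beta\varphi_n)-(\pb-w_n)(\bar\beta\varphi_n)+F_n,
\end{equation}
where $F_n:=(\pb\bar\beta-|\beta|^2-U+\lambda_n\rho)\varphi_n$ satisfies $\|F_n\|_{L^2}\le C|\kappa_n|$. The symbols of $\pb-w_n$ and $\p-z_n$ at $\xi\in\Gamma^*$ have moduli $|\xi+iw_n|$ and $|\xi-i\bar z_n|$, respectively. The points $-iw_n$ and $i\bar z_n$ are at distance $|\kappa_n|$, so the larger of these two moduli is at least $|\kappa_n|/2$. We call $d_n(\xi)$ the smaller one. Taking Fourier coefficients in \eqref{53} and dividing by the larger modulus, we get
\[
d_n(\xi)|\widehat{\varphi_n}(\xi)|\le|\widehat{\beta\varphi_n}(\xi)|+|\widehat{\bar\beta\varphi_n}(\xi)|+\frac{2}{|\kappa_n|}|\widehat{F_n}(\xi)| .
\]
Hence $\sum_\xi d_n(\xi)^2|\widehat{\varphi_n}(\xi)|^2\le C$.

Let $\eta_n$ be a point of $\Gamma^*$ nearest to $i\bar z_n$. We split the frequencies into those that are closer to $-iw_n$ than to $i\bar z_n$, and the others. This gives
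\begin{equation}\label{54}
\varphi_n=e_{\xi_n}g_n+e_{\eta_n}h_n,\qquad\text{with $g_n$ and $h_n$ bounded in }H^1 .
\end{equation}
Along a subsequence, $g_n\to g$ and $h_n\to h$ in $L^2$, and also $z_n-i\bar\eta_n\to z_\infty$ and $\lambda_n/\bar\kappa_n\to\tau'_\infty$. Since $|\xi_n-\eta_n|\to\infty$, we have $e_{-\xi_n}\varphi_n\rightharpoonup g$ and $e_{-\eta_n}\varphi_n\rightharpoonup h$ weakly in $L^2$. We also note that
\begin{equation}\label{55}
i\bar\xi_n-z_n=-\kappa_n+O(1),\qquad i\eta_n-w_n=-\bar\kappa_n+O(1).
\end{equation}

We now identify $g$ and $h$. By the first line of \eqref{43}, the function $e_{-\xi_n}\varphi_n$ is annihilated by the operator
\[
-\frac1{\kappa_n}\left[(\p+\bar\beta+i\bar\xi_n-z_n)(\pb+\beta+i\xi_n-w_n)+U-\lambda_n\rho\right].
\]
By \eqref{55}, its coefficients converge, with all their derivatives, to those of the operator in \eqref{51}. Passing to the limit in the sense of distributions, we find that $g$ solves \eqref{51}. In the same way, the second line of \eqref{43} gives $(\p+\bar\beta-z_\infty+\tau'_\infty\rho)h=0$, that is,
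\[
(\pb+\gamma)\bar h=0,\qquad\gamma:=\beta-\bar z_\infty+\overline{\tau'_\infty}\,\rho .
\]
Here $\av\gamma=-\lim(\omega'(P_n)+i\eta_n)$, which does not belong to $i\Gamma^*$ by \eqref{44}. So $h=0$ by Proposition \ref{pr24}.

It follows that $e_{-\xi_n}\varphi_n\to g$ strongly. Thus $g\neq0$ and, again by Proposition \ref{pr24}, $g$ vanishes nowhere. Finally, \eqref{54} and \eqref{55} give
\[
(\p-z_n)\varphi_n=-\kappa_ne_{\xi_n}g_n+O(1),\qquad(\pb-w_n)\varphi_n=-\bar\kappa_ne_{\eta_n}h_n+O(1)
\]
in $L^2$. Since $h_n\to0$ in $L^2$, this proves \eqref{52}.
\end{proof}

As a consequence we can compute the form $\ell_{P_n}$. We denote its components in the coordinates $(z,w,\lambda)$ by $\ell^z_n$, $\ell^w_n$ and $\ell^\lambda_n$.

\begin{proposition}\label{pr52}
Let $P_n\in\T$ be as above. For large $n$ the kernel of $M(P_n)$ has dimension one. Along a subsequence, and with a suitable normalization,
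\begin{equation}\label{56}
\ell^z_n=o(|\kappa_n|),\qquad\ell^w_n=\kappa_n(1+o(1)),\qquad\ell^\lambda_n=-\rho_0+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the kernel contains two orthonormal functions for infinitely many $n$. Then Proposition \ref{pr51} yields two orthonormal solutions of \eqref{51}, against Proposition \ref{pr24}.

By \eqref{42}, the transposed operator is obtained by replacing $(B,p)$ with $(-B,-p)$. This changes the signs of $\kappa_n$, $\omega'(P_n)$, $\xi_n$, $w_\infty$ and $\tau_\infty$, and it preserves \eqref{44}. So Proposition \ref{pr51}, whose proof uses only \eqref{44}, applies to unit vectors $\varphi_n^*\in\ker M(P_n)^T$. Along a subsequence, $e_{\xi_n}\varphi_n^*$ converges to a nonzero solution of $(\pb-\beta+w_\infty-\tau_\infty\rho)g^*=0$, which is a multiple of $1/g$. After multiplying all the $\varphi^*_n$ by one constant, we have $\varphi_n\varphi_n^*\to1$ in $L^1$.

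Now \eqref{43} gives
\[
\ell_n^z=-\av{\varphi_n^*(\pb+\beta-w_n)\varphi_n},\quad
\ell_n^w=-\av{\varphi_n^*(\p+\bar\beta-z_n)\varphi_n},\quad
\ell_n^\lambda=-\av{\rho\varphi_n\varphi_n^*},
\]
and \eqref{56} follows from \eqref{52}.
\end{proof}

\section{Size of an elliptical shape}\label{s6}

In the coordinates $(z,w)$ we have
\[
v\cdot p=\tau z+\bar\tau w,\qquad q(p)=c^2zw+mz^2+\bar mw^2,
\]
where $\tau:=(v_1+iv_2)/2$, $c>0$ and $m\in\C$. The form $q$ is positive definite if and only if $2|m|<c^2$. The set $W$ is a disc, of radius $c$, if and only if $m=0$. We now impose the tangency at the points $P_n$.

\begin{proposition}\label{pr61}
The set $W$ is a disc. Moreover, the equation $(\pb+\beta+\tau\rho)g=0$ has a nowhere vanishing periodic solution, and the radius of $W$ satisfies
\begin{equation}\label{61}
\frac{\rho_0^2c^2}{4}=V_0-\tau\Big\langle\rho\Big(\frac{\p g}{g}+\bar\beta\Big)\Big\rangle .
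\end{equation}
\end{proposition}

\begin{proof}
We work along the subsequence of Proposition \ref{pr52} and omit the index $n$. Let
\[
\mu:=\lambda-\tau z-\bar\tau w,\qquad q_z:=c^2w+2mz,\qquad q_w:=c^2z+2\bar mw .
\]
Since $Q=\mu^2-q$, the vectors
\[
(0,\ 2\mu,\ 2\mu\bar\tau+q_w)\qquad\text{and}\qquad(2\mu,\ 0,\ 2\mu\tau+q_z)
\]
are annihilated by $dQ_P$. As $P\neq0$, we have $dQ_P\neq0$. The condition $P\in\T$ therefore implies that $\ell_P$ annihilates these vectors too.

By \eqref{56}, the first vector gives
\begin{equation}\label{62}
2\mu\kappa\,(1+o(1))=(\rho_0+o(1))\,q_w .
\end{equation}
Since $q_w=O(|\kappa|)$, we deduce that $\mu$ is bounded. The second vector then gives $q_z=o(|\kappa|)$.

Let $(z^\circ,w^\circ)$ be the limit of $(z,w)/|\kappa|$ along a further subsequence. It is nonzero, because $|z^\circ+\overline{w^\circ}|=1$. At this point $q_z=0$, and also $q=0$ because $q(p)=\mu^2$ is bounded. The linear map $(z,w)\mapsto(q_z,q_w)$ is invertible, so $q_w\neq0$ there. From $2q=zq_z+wq_w$ we get $w^\circ=0$. Then $z^\circ\ne0$, and $q_z=0$ gives $m=0$. Hence $W$ is a disc.

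Now $c^2zw=\mu^2$ is bounded and $|z|\to\infty$, so $w\to0$ and $\kappa=z+o(1)$. Going back to \eqref{62}, we find
\begin{equation}\label{63}
\mu\to\frac{\rho_0c^2}{2},\qquad zw\to\frac{\rho_0^2c^2}{4},\qquad\frac\lambda\kappa\to\tau .
\end{equation}
In the notation of Section \ref{s5}, this means that $\xi_n=0$ for large $n$, $w_\infty=0$ and $\tau_\infty=\tau$. Thus $\varphi\to g$ in $L^2$, where $g$ vanishes nowhere and solves $(\pb+\beta+\tau\rho)g=0$.

It remains to look at the next order in the equation $M(P)\varphi=0$. Let $\chi:=(\pb+\beta-w)\varphi$, which converges to $-\tau\rho g$ in the sense of distributions. Integrating by parts and using the equation of $g$, we obtain the exact identity
\[
\Big\langle\frac\chi g\Big\rangle=-\Big\langle(\tau\rho+w)\frac\varphi g\Big\rangle .
\]
We divide $M(P)\varphi=0$ by $g$, take the mean, and integrate by parts once more. The terms containing $\tau z$ cancel:
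\begin{align*}
0&=\Big\langle\frac\chi g\Big(\frac{\p g}g+\bar\beta\Big)\Big\rangle-z\Big\langle\frac\chi g\Big\rangle+\Big\langle(U-\lambda\rho)\frac\varphi g\Big\rangle\\
&=\Big\langle\frac\chi g\Big(\frac{\p g}g+\bar\beta\Big)\Big\rangle+\Big\langle\big(zw+U-(\mu+\bar\tau w)\rho\big)\frac\varphi g\Big\rangle .
\end{align*}
Passing to the limit with the help of \eqref{63}, we get \eqref{61}.
\end{proof}

Formula \eqref{61} was obtained from complex exponents. Comparing it with the real identity \eqref{32} determines the coefficients.

\begin{proposition}\label{pr62}
Assume that $v=0$ or that $\rho$ is constant. Then $B=B_0-\nabla\psi$ for a smooth periodic function $\psi$. Moreover:
\begin{itemize}
\item[(i)] if $v=0$, then $B_0=0$ and $V=s^2(2\rho/\rho_0-1)$, where $s:=\rho_0c/2$;
\item[(ii)] if $\rho$ is constant, then $V$ is constant.
\end{itemize}
\end{proposition}

\begin{proof}
Set $s:=\rho_0c/2$ and $N:=B_0+\rho_0v/2$. We claim that, in both cases,
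\begin{equation}\label{64}
s^2=V_0+|B_0|^2-|N|^2 .
\end{equation}
If $v=0$, this is \eqref{61}. If $\rho$ is constant, Proposition \ref{pr24} gives $\av{\p g/g}=\bar\beta_0+\bar\tau\rho_0$. Then \eqref{61} reads $s^2=V_0-\tau\rho_0(2\bar\beta_0+\bar\tau\rho_0)$, and its real part is \eqref{64}.

Choose a unit vector $e$ orthogonal to $N$, and let $p=s(e)e$. By \eqref{41}, $\rho_0k(p)=\rho_0v\cdot p+2s|p|$. Inserting this and \eqref{64} into \eqref{32}, and using $p\cdot N=0$, we obtain
\[
(|p|-s)^2+|N|^2+\av{|\nabla\psi_p+B-B_0|^2}=0 .
\]
Hence $|p|=s$, $N=0$ and $B=B_0-\nabla\psi_p$. Equation \eqref{31} now reduces to
\[
V=k(p)\rho-|p-B_0|^2 ,
\]
which proves (ii). If $v=0$, then $B_0=N=0$ and $k(p)=2s^2/\rho_0$, which proves (i).
\end{proof}

\section{Influence of the heterogeneities}\label{s7}

We return to the operator $L$ of the Introduction and prove our two theorems.

\medskip
\noindent\emph{Proof of Theorem \ref{th1}.}
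The operator has the form \eqref{21}, with $\rho=1$, $B=b/2$ and $V=r-|B|^2$. Suppose that $W$ is an ellipse. By Proposition \ref{pr62}, $V$ is constant and $B=B_0-\nabla\psi$. Since $\dv B=0$, the periodic function $\psi$ is harmonic, and hence constant. So $b$ and $r$ are both constant, against our assumption. Therefore $W$ is not an ellipse, and in particular $c^*$ is not constant.

The remaining statements follow from this fact and from Proposition \ref{pr31}. Suppose that $\p W$ meets an ellipse in infinitely many points. Composing the equation of the ellipse with $e\mapsto\nabla k(s(e)e)$, we obtain an analytic function on the circle with infinitely many zeros, which must vanish identically. Thus $\p W$ is contained in the ellipse. As $W$ is compact and convex with nonempty interior, $\p W$ is the whole ellipse, a contradiction.

Finally, let $k>0$ and $R(e)=c^*(e)$. Then $c^*(e)e\in W$, so $c^*(e')\ge c^*(e)\,e\cdot e'$ for all unit vectors $e'$, with equality at $e'=e$. Hence $e$ is a critical point of $c^*$ on the circle. A nonconstant analytic function on the circle has finitely many critical points. \hfill\qedsymbol

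\medskip
\noindent\emph{Proof of Theorem \ref{th2}.}
(i) The condition is sufficient by Propositions \ref{pr22} and \ref{pr32}. Conversely, let $W$ be an ellipse centered at the origin. Equivalence is transitive and preserves this property, so we may assume that $L$ has the form \eqref{21}. Proposition \ref{pr62}(i) gives $B=-\nabla\psi$ and $V=s^2(2\rho/\rho_0-1)$. Therefore $e^{-\psi}Le^{\psi}=\rho^{-1}(\Delta+V)$, which is \eqref{13} with $a=1/\rho$.

(ii) Let $\sigma:=\sqrt a$. The operator has the form \eqref{21}, with
\[
\rho=\frac1a,\qquad B=\frac{\nabla\sigma}{\sigma},\qquad V=\frac ra-\frac{\Delta\sigma}{\sigma}.
\]
Thus \eqref{14} is equivalent to $V=s^2(2\rho/\rho_0-1)$. Since $L$ is symmetric, Proposition \ref{pr21} shows that $k$ is even, and so $W=-W$. If $W$ is an ellipse, it is therefore centered at the origin, and \eqref{14} follows from Proposition \ref{pr62}(i). Conversely, if \eqref{14} holds, then $\sigma L\sigma^{-1}$ is the operator \eqref{13}. We conclude by Proposition \ref{pr22}, with $G=\Id$, and Proposition \ref{pr32}.

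(iii) Suppose that $W$ is an ellipse, so that \eqref{14} holds. If $a$ is constant, so is $r$. If $r$ is constant, then
\[
\sigma\Delta\sigma=s^2\sigma^2-K,\qquad K:=2s^2a_H-r .
\]
Evaluating at a maximum point and at a minimum point of $\sigma$, we get $s^2\max\sigma^2\le K\le s^2\min\sigma^2$, so $a$ is constant. In both cases we contradict the assumption. Hence $W$ is not an ellipse, and the last two paragraphs of the previous proof apply without change. \hfill\qedsymbol

\begin{remark}\rm
By Theorem \ref{th2}(ii), every periodic diffusivity can be hidden by a one-parameter family of growth rates, and by no other. In the normal form \eqref{13}, fast diffusion is paid for by slow growth, and the growth rate vanishes where the diffusivity equals twice its harmonic mean. This is reminiscent of the threshold $D=2d$ found in \cite{BRR1} for a road on which no reproduction takes place.
\end{remark}

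\begin{remark}\rm
We leave two questions open. The first concerns ellipses that are not centered at the origin when $\rho$ is not constant, which can only occur if $b\not\equiv0$. Proposition \ref{pr61} still applies to them, but we have not derived a classification from it. The second concerns higher dimensions. Proposition \ref{pr32} holds there with the same proof. However, the two points near which the frequencies concentrate in Proposition \ref{pr51} are replaced by a sphere of codimension two, and our proof of the converse does not extend.
\end{remark}

\end{document}
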